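# Short proofs for graphs with at most two moplexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moplexes play the part in arbitrary graphs that simplicial modules play in chordal graphs. Dallard, Ganian, Hatzel, Krnc, and Milanič placed the connected graphs with at most two moplexes tightly between the proper interval graphs and the cocomparability graphs, and showed that they are traceable. We give short proofs of these results. The main observation is that such a graph is the incomparability graph of a partial order in which the vertices above any given vertex form a connected set. A greedy rule then produces a Hamiltonian path. Both steps are proved directly from the definitions. Combining the same order with a known theorem on toughness, we also confirm the conjecture of Dallard et al. that 2-connected graphs with at most two moplexes are Hamiltonian.

## 1 Introduction

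By a theorem of Dirac [10], a chordal graph that is not complete has two non-adjacent simplicial vertices. Berry and Bordat [1] extended this theorem to all graphs by replacing simplicial vertices with *moplexes*, which are classes of twins whose neighbourhood is a minimal separator or is empty. A non-complete graph thus has at least two moplexes, and it is natural to ask what can be said when there are no others.

A graph with at most two moplexes is called a *2-moplex graph*. Berry and Bordat [2] proved that these graphs have no asteroidal triple, and related them to proper interval graphs. Dallard, Ganian, Hatzel, Krnc, and Milanič [7] then determined the smallest hereditary class containing them. The two tight inclusions make up the main structural result of [7], and can be stated as follows.

**Theorem 1** (part (i) from [7], part (ii) from [2]). *Let $G$ be a graph.*

1. *$G$ is a cocomparability graph if and only if it is an induced subgraph of a 2-moplex graph. The latter graph can be chosen to be connected.*
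2. *$G$ is a proper interval graph if and only if all its connected induced subgraphs are 2-moplex graphs.*

The longest argument in [7] extends the traceability of connected proper interval graphs [3] to the larger class.

**Theorem 2** ([7]). *If a 2-moplex graph is connected, then it is traceable.*

In [7], the cocomparability property is obtained through minimal triangulations and asteroidal triples. The proof of Theorem 2 further uses a theorem on deleting avoidable vertices and several results on Lexicographic Depth First Search, including the correctness of the path cover algorithm of Corneil, Dalton, and Habib [6]. It ends with a case analysis of a minimal counterexample.

We replace these arguments with three short lemmas that use no external results. Lemma 6 finds moplexes, Lemma 7 builds a partial order, and Lemma 9 builds the path. The induction in Lemma 9 is carried out on partial orders, with a hypothesis that survives the deletion of a minimal element. This avoids the central obstacle in [7], namely that deleting a vertex may create new moplexes. The remaining implications of Theorem 1 already have short proofs in [7], and we include variants of them for completeness.

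Our last result settles the conjecture posed in the concluding section of [7]. We are not aware of an earlier proof.

**Theorem 3.** *If a 2-moplex graph is 2-connected, then it is Hamiltonian.*

For this theorem only, we use the result of Deogun, Kratsch, and Steiner [9] on tough cocomparability graphs.

Several of the ideas have precedents. Lemma 6 is a form of a theorem of Berry and Bordat [2], and the device of growing a connected set that we use to prove it is familiar from work on Dirac-type theorems [4, 5]. The order in Lemma 7 is the one found in [7]. We describe it through the components of non-neighbourhoods, in the spirit of Gallai [12]. Greedy constructions of linear extensions in which few consecutive elements are comparable go back to Fishburn and Gehrlein [11], and their connection with Hamiltonian paths is due to Damaschke, Deogun, Kratsch, and Steiner [8].

## 2 Preliminaries

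Graphs are finite and simple. For a vertex set $X$, we write $N[X]$ for the set of vertices that lie in $X$ or have a neighbour in $X$, and $N(X)=N[X]\setminus X$. We identify induced subgraphs with their vertex sets, and regard the empty set as connected. A graph is *traceable* if it has a Hamiltonian path, and *Hamiltonian* if it has a Hamiltonian cycle. A *proper interval graph* is the intersection graph of a family of closed real intervals, none of which contains another.

A component $C$ of $G-S$ is *full* if $N(C)=S$. The set $S$ is a *minimal separator* if $G-S$ has at least two full components. Two vertices are *twins* if they have the same closed neighbourhood. The equivalence classes of this relation, the *twin classes*, are exactly the maximal clique modules.

**Definition.** A *moplex* is a twin class $M$ for which $N(M)$ is empty or a minimal separator. Its vertices are called *moplicial*.

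In particular, distinct moplexes are disjoint. The following test will be used to show that a vertex is not moplicial.

**Observation 4.** *Let $v$ be moplicial, and let $p,q$ be neighbours of $v$, possibly equal, that are not twins of $v$. Then some component of $G-N[v]$ contains both a neighbour of $p$ and a neighbour of $q$.*

*Proof.* If $M$ is the moplex containing $v$, then $p,q\in N(M)$. Take a full component of $G-N(M)$ other than $M$. ∎

The *incomparability graph* of a strict partial order $(V,<)$ has vertex set $V$, two distinct vertices being adjacent when they are incomparable. The graphs obtained in this way are the *cocomparability graphs*. They form a hereditary class. Given such an order, we put
$$R(x)=\{y\in V : x<y\}.$$

**Observation 5.** *In an incomparability graph, let $B$ be a connected set and let $a\notin N[B]$. Then $a$ is below every vertex of $B$ or above every vertex of $B$.*

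*Proof.* The vertex $a$ is comparable with all of $B$. If the claim fails, then $B$ contains adjacent vertices $b,b'$ with $b<a<b'$, which is impossible. ∎

## 3 Structural properties

We begin with a direct way of finding moplexes in an arbitrary graph.

**Lemma 6.** *Let $X$ be a non-empty connected set in a graph $G$. Then every component $C$ of $G-N[X]$ contains a moplex of $G$.*

*Proof.* We use induction on $|C|$. Note that $N(C)\subseteq N(X)$.

Suppose that some $s\in N(C)$ has a non-neighbour $c\in C$. The set $X\cup\{s\}$ is connected, and the component of $G-N[X\cup\{s\}]$ containing $c$ is a proper subset of $C$, so induction applies. We may therefore assume that every vertex of $C$ is adjacent to all of $N(C)$.

If $C$ contains two non-adjacent vertices $x$ and $c$, then the component of $G-N[x]$ containing $c$ lies in $C\setminus\{x\}$, and induction applies again.

Otherwise all vertices of $C$ are twins. They have no twin in $N(C)$, because every vertex of $N(C)$ has a neighbour in $X$. Hence $C$ is a twin class. Finally, $C$ and the component containing $X$ are two full components of $G-N(C)$. Thus $C$ is a moplex. ∎

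### 3.1 Connection with cocomparability graphs

The next lemma contains all that we need to know about 2-moplex graphs.

**Lemma 7.** *A non-complete 2-moplex graph $G$ has exactly two moplexes $U$ and $W$. It is the incomparability graph of a partial order in which every non-empty set $R(x)$ is connected and contains $W$ but not $U$.*

*Proof.* For distinct non-adjacent vertices $x,y$, let $C(x,y)$ be the component of $G-N[x]$ containing $y$. Let $D$ be the component of $G-N[C(x,y)]$ containing $x$. Then $D$ is disjoint from $C(x,y)$, and $D\subseteq C(y,x)$. By Lemma 6, each of $C(x,y)$ and $D$ contains a moplex. So $G$ has exactly two moplexes $U,W$, the set $C(x,y)$ contains exactly one of them, and $C(y,x)$ contains the other. By symmetry, $C(y,x)$ also contains exactly one.

For distinct non-adjacent $x,y$, define
$$x<y \iff W\subseteq C(x,y).$$
We have just seen that exactly one of $x<y$ and $y<x$ holds for each such pair. Moreover, if $R(x)$ is non-empty, then it is the component of $G-N[x]$ containing $W$, and it does not contain $U$.

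It remains to check transitivity. Let $x<y$ and $y<z$. Since $C(y,z)$ contains $W$ and $C(y,x)$ does not, these are different components of $G-N[y]$. Hence $C(y,z)$ avoids $N[x]$. It is connected and contains both $z$ and $W$, so $x<z$. ∎

For the converse we adapt the construction of [7], using the partial order itself in place of a vertex ordering.

**Proposition 8.** *Every cocomparability graph $G$ is an induced subgraph of a connected 2-moplex graph.*

*Proof.* Let $G$ be the incomparability graph of $(V,<)$, with $V\neq\emptyset$. Form $G'$ by adding two disjoint cliques
$$A=\{u\}\cup\{a_x:x\in V\},\qquad B=\{w\}\cup\{b_x:x\in V\},$$
and joining $a_x$ to all $y\le x$ and $b_x$ to all $y\ge x$. The graph $G'$ is connected. It suffices to show that only $u$ and $w$ can be moplicial. Neighbourhoods below are taken in $G'$.

Since $N[u]\subsetneq N[a_x]$, Observation 4 with $p=q=u$ shows that $a_x$ is not moplicial. By symmetry, neither is $b_x$.

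For $x\in V$, the vertices outside $N[x]$ split into
$$Y=(A\setminus N(x))\cup\{y\in V:y<x\},\qquad Z=(B\setminus N(x))\cup\{y\in V:y>x\}.$$
If $a_z$ has a neighbour $y>x$, then $z>x$, so $a_z\notin Y\cup\{a_x\}$. This fact, its mirror image for $b_z$, and transitivity show that there are no edges between $Y\cup\{a_x\}$ and $Z\cup\{b_x\}$. Observation 4 with $p=a_x$ and $q=b_x$ now shows that $x$ is not moplicial. ∎

*Proof of Theorem 1(i).* Complete graphs are cocomparability graphs, and by Lemma 7 so are all other 2-moplex graphs. The same then holds for their induced subgraphs. Proposition 8 gives the converse. ∎

### 3.2 Connection with proper interval graphs

We use two classical facts. A cocomparability graph with no induced $C_4$ is an interval graph (Gilmore and Hoffman [13]). An interval graph with no induced $K_{1,3}$ is a proper interval graph (Roberts [14]).

*Proof of Theorem 1(ii).* Suppose that all connected induced subgraphs of $G$ are 2-moplex graphs. As $C_4$ has four moplexes and $K_{1,3}$ has three, neither is an induced subgraph of $G$. By Theorem 1(i) and the two facts above, every component of $G$ is a proper interval graph, and hence so is $G$.

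Conversely, let $H$ be a connected induced subgraph of a proper interval graph. List its vertices as $v_1,\dots,v_n$ in the order of the left endpoints of their intervals, which is also the order of the right endpoints. Consecutive vertices are adjacent, since $H$ is connected.

Let $v$ be a twin of neither $v_1$ nor $v_n$. Among the vertices that are not twins of $v$, let $p$ be the last one before $v$ and $q$ the first one after $v$. Each is adjacent to $v$ or to a twin of $v$, and therefore to $v$. Every component of $H-N[v]$ lies entirely to the left or entirely to the right of the interval of $v$. In the first case it contains no neighbour of $q$, and in the second no neighbour of $p$. By Observation 4, $v$ is not moplicial. So only the twin classes of $v_1$ and $v_n$ can be moplexes. ∎

## 4 Traceability and Hamiltonicity of 2-moplex graphs

### 4.1 Hamiltonian paths

Traceability follows from a statement about partial orders in which moplexes do not appear.

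**Lemma 9.** *Let $G$ be the incomparability graph of a partial order in which every set $R(v)$ is connected. Let $x$ be a minimal element, and suppose that $G$ and $G-x$ are connected. Then $G$ has a Hamiltonian path starting at $x$.*

*Proof.* We use induction on the number of vertices, the case of one vertex being trivial. Choose a neighbour $y$ of $x$ with $|R(y)|$ as large as possible. Every vertex $z\ne x$ with $|R(z)|>|R(y)|$ is non-adjacent to $x$, and so, as $x$ is minimal,
$$z\ne x \text{ and } |R(z)|>|R(y)| \quad\Longrightarrow\quad x<z. \tag{1}$$

First, $y$ is minimal. Indeed, $z<y$ would give $z\neq x$ and $R(z)\supsetneq R(y)$, and then $x<z<y$ by (1), although $x$ and $y$ are adjacent.

Second, $H=G-\{x,y\}$ is connected. Suppose not. Let $B$ be a component of $H$ containing a maximal element of $V(H)$, and let $A=V(H)\setminus B$, which is non-empty. By Observation 5, every vertex of $A$ is below every vertex of $B$. Since $G-x$ is connected, $y$ has a neighbour $b\in B$. No vertex $a\in A$ is above $y$, as otherwise $y<a<b$. Therefore
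$$R(y)\subsetneq B\subseteq R(a)\qquad\text{for all } a\in A.$$
By (1), $x$ is below all of $A$, and hence below all of $B$ as well. Thus $R(x)=V(H)$ is disconnected, a contradiction.

Deleting the minimal element $x$ changes none of the sets $R(v)$ with $v\ne x$. By induction, $G-x$ has a Hamiltonian path starting at $y$. Adding the edge $xy$ completes the proof. ∎

*Proof of Theorem 2.* Let $G$ be a connected 2-moplex graph, which we may assume is not complete, and take the order from Lemma 7. Add a new element $x$ incomparable with all others. Then $x$ is minimal, $R(x)$ is empty, and the other sets $R(v)$ are unchanged. The new incomparability graph is connected, and deleting $x$ from it leaves $G$. Lemma 9 gives a Hamiltonian path starting at $x$, and removing $x$ yields a Hamiltonian path of $G$. ∎

### 4.2 Hamiltonian cycles

A graph is *1-tough* if, whenever deleting a set $S$ leaves $t\ge2$ components, we have $|S|\ge t$.

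**Theorem 10** (Deogun, Kratsch, and Steiner [9]). *A 1-tough cocomparability graph with at least three vertices is Hamiltonian.*

In 2-moplex graphs, connectivity gives the required bound on $|S|$.

**Lemma 11.** *Let $G$ be a $k$-connected 2-moplex graph. If $G-S$ has $t\ge 2$ components, then $|S|\ge k+t-2$.*

*Proof.* The graph $G$ is not complete, so we may take $U$, $W$, and the order from Lemma 7. By Observation 5, of any two components of $G-S$, one lies entirely below the other. Number them $C_1,\dots,C_t$ from bottom to top. For $i<t$, let $R_i$ be the set of vertices above all of $C_i$. Then $R_1\supseteq\dots\supseteq R_{t-1}$, and $R_i$ contains $C_{i+1},\dots,C_t$.

Every vertex outside $N[C_i]$ is above all of $C_i$ or below all of it, and there are no edges between the two kinds. So $R_i$ is a union of components of $G-N[C_i]$. Each of these contains a moplex by Lemma 6. This moplex must be $W$, because $R_i\subseteq R(x)$ for $x\in C_i$. Hence $R_i$ is a single component of $G-N[C_i]$.

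The set $N(R_1)$ is contained in $N(C_1)\subseteq S$ and separates $C_1$ from $R_1$. It therefore provides at least $k$ vertices of $S$ outside $R_1$. For $2\le i\le t-1$, the connected set $R_{i-1}$ contains both $C_i$ and $C_{i+1}$, so it contains a vertex $s_i\in N(C_i)\subseteq S$. Since $s_i\in R_{i-1}\setminus R_i$, these are $t-2$ distinct vertices of $S$ inside $R_1$. ∎

*Proof of Theorem 3.* A 2-connected 2-moplex graph has at least three vertices, is a cocomparability graph by Theorem 1(i), and is 1-tough by Lemma 11. Apply Theorem 10. ∎

## 5 Concluding remarks

The proof of Theorem 2 gives an explicit rule. Fix a moplicial vertex $w$ of a connected 2-moplex graph. Give each vertex $v$ the weight equal to the size of the component of $G-N[v]$ containing $w$, or weight zero if $w\in N[v]$. Start at a vertex of maximum weight, and always move to an unvisited neighbour of maximum weight. However ties are broken, this walk visits every vertex.

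It would be interesting to find a similar rule for Hamiltonian cycles, which would make Theorem 3 independent of Theorem 10. The question raised in [7] of whether 2-connected 2-moplex graphs are pancyclic is not settled by our arguments.

## References

[1] A. Berry and J.-P. Bordat. Separability generalizes Dirac's theorem. *Discrete Appl. Math.* 84 (1998), 43–53.

[2] A. Berry and J.-P. Bordat. Asteroidal triples of moplexes. *Discrete Appl. Math.* 111 (2001), 219–229.

[3] A. A. Bertossi. Finding Hamiltonian circuits in proper interval graphs. *Inform. Process. Lett.* 17 (1983), 97–101.

[4] M. Bonamy, O. Defrain, M. Hatzel, and J. Thiebaut. Avoidable paths in graphs. *Electron. J. Combin.* 27 (2020). arXiv:1908.03788.

[5] V. Chvátal, I. Rusu, and R. Sritharan. Dirac-type characterizations of graphs without long chordless cycles. *Discrete Math.* 256 (2002), 445–448.

[6] D. G. Corneil, B. Dalton, and M. Habib. LDFS-based certifying algorithm for the minimum path cover problem on cocomparability graphs. *SIAM J. Comput.* 42 (2013), 792–807.

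[7] C. Dallard, R. Ganian, M. Hatzel, M. Krnc, and M. Milanič. Graphs with at most two moplexes. *J. Graph Theory* 107 (2024), 38–69. arXiv:2106.10049.

[8] P. Damaschke, J. S. Deogun, D. Kratsch, and G. Steiner. Finding Hamiltonian paths in cocomparability graphs using the bump number algorithm. *Order* 8 (1992), 383–391.

[9] J. S. Deogun, D. Kratsch, and G. Steiner. 1-tough cocomparability graphs are hamiltonian. *Discrete Math.* 170 (1997), 99–106.

[10] G. A. Dirac. On rigid circuit graphs. *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.

[11] P. C. Fishburn and W. V. Gehrlein. Minimizing bumps in linear extensions of ordered sets. *Order* 3 (1986), 3–14.

[12] T. Gallai. Transitiv orientierbare Graphen. *Acta Math. Acad. Sci. Hungar.* 18 (1967), 25–66.

[13] P. C. Gilmore and A. J. Hoffman. A characterization of comparability graphs and of interval graphs. *Canad. J. Math.* 16 (1964), 539–548.

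[14] F. S. Roberts. Indifference graphs. In *Proof Techniques in Graph Theory*, Academic Press, 1969, 139–146.
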